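\documentclass[10pt]{article}
\usepackage{amssymb,amsmath,amsfonts}
\usepackage[english]{babel}
\usepackage[T1]{fontenc}
\usepackage{indentfirst}
\numberwithin{equation}{section}

\newtheorem{statement}{}[section]
\newtheorem{theoreme}[statement]{Theorem}
\newtheorem{lemme}[statement]{Lemma}
\newtheorem{proposition}[statement]{Proposition}
\newtheorem{definition}[statement]{Definition}
\newtheorem{corollaire}[statement]{Corollary}

\newcommand\N{\mathbb N}
\newcommand\R{\mathbb R}
\newcommand\T{\mathbb T}
\newcommand\Z{\mathbb Z}
\newcommand\E{\mathbb E}
\newcommand\e{{\rm e}}
\newcommand\eps{\varepsilon}
\newcommand\cC{{\cal C}}
\newcommand\cK{{\cal K}}
\newcommand\cM{{\cal M}}
\newcommand\cS{{\cal S}}
\newcommand\cT{{\cal T}}
\newcommand\be{{\bf e}}
\newcommand\qed{\hfill $\square$\par\medskip}
\let\phi=\varphi

\title{\bf A translation-invariant space of bounded functions in which $\cC(\T)$ is complemented}
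\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract.} \emph{We construct a set $\Lambda$ of integers such that $\cC(\T)$ is $1$-complemented in $\cC(\T)+L^\infty_\Lambda$, although $\Lambda$ is not a Rosenthal set, and not even a Lust-Piquard set. We also show that no infinite $IP$-set is a Lust-Piquard set.}

\section{Introduction}

Let $\T$ be the circle group and $\Lambda\subseteq\Z$. Denote by $\cC_\Lambda$ and $L^\infty_\Lambda$ the spaces of continuous and of essentially bounded functions with spectrum in $\Lambda$. When they are equal, $\Lambda$ is called a \emph{Rosenthal set}. F. Lust-Piquard \cite{LP1} characterized these sets by the Radon-Nikodym property, and one would like to know which weaker Banach space conditions already force every $f\in L^\infty_\Lambda$ to be continuous.

Lef\`evre, Li, Queff\'elec and Rodr\'{\i}guez-Piazza conjectured that the complementation of $\cC_\Lambda$ in $L^\infty_\Lambda$ is such a condition. They proved (\cite{LLQR}, Theorem 5.1) that it implies:
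\medskip

$(1)$ $\cC_\Lambda$ does not contain $c_0$;
\smallskip

$(2)$ every Riemann-integrable element of $L^\infty_\Lambda$ belongs to $\cC_\Lambda$.
\medskip

\noindent They recorded as open whether $(1)$ forces $\Lambda$ to be a Rosenthal set, and they asked how large $L^\infty_\Lambda/\cC_\Lambda$ is when it is not zero. Between their hypothesis and their conclusions lies the condition:
\medskip

$(3)$ $\cC(\T)$ is complemented in $\cC(\T)+L^\infty_\Lambda$.
\medskip

\noindent It says that the identity of $\cC_\Lambda$ extends to an operator from $L^\infty_\Lambda$ into $\cC(\T)$, whereas complementation asks for values in $\cC_\Lambda$.

A second weakening of the Rosenthal property concerns invariant means. One says that $\Lambda$ is a \emph{Lust-Piquard set} if, for all $f\in L^\infty_\Lambda$ and $n\in\Z$, all the invariant means on $L^\infty(\T)$ agree on $\e^{int}f$. This fails for $\N$ (Katznelson, see \cite{RS}) and for uniformly distributed sets \cite{LR}. In these examples $\cC_\Lambda$ contains $c_0$ (see \cite{LP3}).

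Our main result is that \emph{$(3)$ can hold, with a projection of norm $1$, for a set which is not a Lust-Piquard set}. Thus $(1)$, $(2)$ and $(3)$ together give neither the continuity of the elements of $L^\infty_\Lambda$ nor the uniqueness of their invariant means. For this set, the non-zero quotient $L^\infty_\Lambda/\cC_\Lambda$ embeds into $\ell_\infty$. In particular, the conjecture of \cite{LLQR} becomes false if the projection may take its values in $\cC(\T)$. We do not decide the conjecture itself.

In Section 2, we state the theorem and reduce it to the existence, on an infinite-dimensional torus, of what we call a forgetful set. In Section 3, we build a bounded function which approximately solves a large system of convolution equations. In Section 4, we modify it so that each character of its spectrum satisfies these equations, and this spectrum is the required set. Section 5, which is independent, answers another question of \cite{LLQR}: an infinite $IP$-set is never a Lust-Piquard set.
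\medskip

\noindent{\bf Notation.} We take $\T=\R/2\pi\Z$. For a measure $\mu$ and a bounded Borel function $F$ on a compact abelian group, we write $\mu(F)=\int F\,d\mu$ and $\mu\star F(z)=\int F(z+x)\,d\mu(x)$. For functions defined everywhere, $\Vert\ \Vert_\infty$ is the true supremum. About invariant means we only use the following fact (\cite{RS}, page 38; \cite{LP2}, Proposition 1):
\medskip

$(\ast)$ \emph{if $f\in L^\infty(\T)$ has a unique invariant mean, then the constant $\hat f(0)$ is in the norm-closed convex hull of the translates of $f$.}

\section{Complemented subspaces}

\begin{theoreme}\label{main}
There exist a set $\Lambda\subseteq\Z$ which is not a Lust-Piquard set and a projection $P$ of norm $1$ from $\cC(\T)+L^\infty_\Lambda$ onto $\cC(\T)$. Moreover, $Pg(t)=g(t)$ at every point $t$ where $g$ is continuous.
\end{theoreme}

\begin{corollaire}\label{cor}
This set $\Lambda$ is not a Rosenthal set, but it satisfies $(1)$ and $(2)$, and $L^\infty_\Lambda/\cC_\Lambda$ is isomorphic to a subspace of $\ell_\infty$.
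\end{corollaire}

\noindent{\bf Proof.} Rosenthal sets are Lust-Piquard sets, so $\Lambda$ is not one. If $g\in L^\infty_\Lambda$ is Riemann-integrable, then $g=Pg$ almost everywhere, which is $(2)$.

If $(f_n)\subseteq\cC_\Lambda$ were equivalent to the basis of $c_0$, then $\sum|f_n|$ would be bounded. Composing $a\mapsto P(\sum a_nf_n)$ with Sobczyk's projection onto the span of the $f_n$ would give a projection from $\ell_\infty$ onto $c_0$. This proves $(1)$.

Finally, if $g\in L^\infty_\Lambda$ has Fej\'er means $g^{(N)}$, then
$${\rm dist}(g,\cC_\Lambda)\le\limsup_N\Vert g-g^{(N)}\Vert_\infty\le2\Vert g-Pg\Vert_\infty\le4\,{\rm dist}(g,\cC_\Lambda).$$
So $I-P$ embeds the quotient into $L^\infty(\T)$, which embeds into $\ell_\infty$.\qed

We shall work on a product $G=\prod_{n\ge1}G_n$ of finite-dimensional tori. The index $n$ is called a \emph{level}, and $H_n=G_1\times\dots\times G_n$, with $H_0=\{0\}$. Functions on $H_n$ are also regarded as functions on $G$. A \emph{box} is a set of characters of the form $\{\lambda\,;\ |\lambda_i|\le b_i\hbox{ for all }i\}$, where $i=1,2,\dots$ runs over the circle coordinates of $G$ and $b_i\ge1$. For a polynomial $h$ with spectrum in this box, Bernstein's inequality gives
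\begin{equation}\label{bern}
|h(y)-h(y')|\le\Vert h\Vert_\infty\sum_i b_i|y_i-y_i'|.
\end{equation}
If $h\in L^\infty(G)$ has its spectrum in a box, its conditional expectation $h_n$ on $H_n$ is a polynomial.

Let $m=n_0<n_1<\dots<n_k$, and let $u_j,v_j\in G$ vanish outside the levels in $(n_{j-1},n_j]$. We say that
\begin{equation}\label{test}
\sigma=\frac1k\sum_{j=1}^k(\delta_{u_j}-\delta_{v_j})\ast\frac{\delta_{u_{j+1}}+\delta_{v_{j+1}}}2\ast\dots\ast\frac{\delta_{u_k}+\delta_{v_k}}2
\end{equation}
is a \emph{test} of \emph{length} $k$, \emph{starting at} $m$, with \emph{range} $(m,n_k]$. Note that $\Vert\sigma\Vert\le2$ and that $\sigma$ annihilates the functions on $H_m$. We put $\langle\sigma,h\rangle=\sigma(h_{n_k})$.

\begin{definition}
A subset $\Lambda_0$ of a box is \emph{forgetful} if there are integers $m_s$ and $L_s$ such that, for every $h\in L^\infty_{\Lambda_0}(G)$,
$$\sup\{|\langle\sigma,h\rangle|\,;\ \sigma\hbox{ a test of length $L_s$ starting at $m_s$}\}\mathop{\longrightarrow}_{s\to+\infty}0.$$
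\end{definition}

Let $\cT$ be the disjoint union of the $H_n$, seen as a set of finite sequences. We regard $h$ as the bounded function on $\cT$ equal to $h_n$ on $H_n$. For $z\in G$, let $\cT(z,m)$ be the set of the sequences which begin with $z_1,\dots,z_m$.

\begin{proposition}\label{crit}
If $\Lambda_0$ is forgetful, there is a linear map $Q\colon L^\infty_{\Lambda_0}(G)\to\cC(G)$ such that $Qh(z)$ is in the closed convex hull of $h(\cT(z,m))$, for all $z$ and $m$.
\end{proposition}

\noindent{\bf Proof.} For $x,y\in\cT$, let $xy$ be obtained by writing $x$ over the beginning of $y$ (so $xy=x$ if $y$ is not longer than $x$). This product is associative. It extends to an associative product of means on $\ell_\infty(\cT)$:
$$(ab)(h)=\int\!\!\int h(xy)\,db(y)\,da(x).$$
The map $a\mapsto ab$ is affine and $w^*$-continuous. The map $b\mapsto ab$ is affine, and it is $w^*$-continuous when $a$ has finite support. Let $\cM(z)$ be the compact convex set of the means which give mass $1$ to every $\cT(z,m)$. If $a\in\cM(z)$, then $ab\in\cM(z)$ for every mean $b$.
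\smallskip

1) \emph{There is $e\in\cM(0)$ such that $ebe=e$ for every mean $b$.} This is the classical argument of minimal ideals (\cite{El}; compare \cite{Ha}). Let $\cal L$ be a minimal non-empty closed left ideal of $\cM(0)$, and let $e\in\cal L$. Then ${\cal L}=\cM(0)e$ is convex, so $a\mapsto ae$ has a fixed point in $\cal L$. These fixed points form a closed left ideal. Hence $ae=a$ for all $a,e\in\cal L$. Since $ebe\in\cal L$, we get $ebe=e(ebe)=e$.
\smallskip

2) \emph{For $h\in L^\infty_{\Lambda_0}$, the number $(ae)(h)$ is the same for all $a\in\cM(z)$.} Take $a',b'\in\cM(z)$, and put $a=a'e$, $b=b'e$, $c=(a+b)/2$ and $d=a(h)-b(h)$. By 1), $ac=a$ and $bc=b$. So $\big((a-b)c^i\big)(h)=d$ for all $i\ge0$.

Fix $n_0$, $k$ and $\eps>0$. Successively for $i=1,\dots,k$, approximate $a$ and $b$ by finitely supported probabilities $a_i$ and $b_i$ on $\cT(z,n_{i-1})$, and take $n_i>n_{i-1}$ larger than the lengths of the sequences in their supports. Put $c_i=(a_i+b_i)/2$. The factors are replaced from left to right, so the continuity properties above allow us to obtain
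$$\big|\big((a_j-b_j)c_{j+1}\cdots c_k\big)(h)-d\big|<\eps,\qquad1\le j\le k.$$
Extend the sequences carrying $a_i$ and $b_i$ to the length $n_i$: by the coordinates of $z$ if $i<k$, and by Haar distributed coordinates if $i=k$. This does not change the above numbers. Choose independent $x$ and $y$ with laws $a_i$ and $b_i$, and let $u_i$ and $v_i$ be the restrictions of $x-z$ and $y-z$ to $(n_{i-1},n_i]$. Doing this independently for each $i$, we get a random test $\sigma$ with $|\E\langle\sigma,h(z+\cdot)\rangle-d|<\eps$. Since $n_0$, $k$ and $\eps$ are arbitrary and $\Lambda_0$ is forgetful, $d=0$.
\smallskip

3) Let $Qh(z)$ be this number. Only its continuity remains to be checked. Put $\tilde h(x)=\int h(xy)\,de(y)$. By 2), $\sup_{\cT(z,m)}|\tilde h-Qh(z)|\le\eps$ for some $m$. On each $H_n$, $\tilde h$ is a polynomial with spectrum in the box, bounded by $\Vert h\Vert_\infty$. If $(z_1',\dots,z_m')$ is close to $(z_1,\dots,z_m)$, then \eqref{bern} gives $|\tilde h-Qh(z)|\le2\eps$ on $\cT(z',m)$. Hence $|Qh(z')-Qh(z)|\le2\eps$.\qed

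Sections 3 and 4 are devoted to the following result.

\begin{theoreme}\label{torus}
There exist a product of tori $G$, a forgetful set $\Lambda_0$, and $f\in L^\infty_{\Lambda_0}(G)$ with $\hat f(0)=0$, such that every convex combination of translates of $f$ has norm at least $1/2$.
\end{theoreme}

\noindent{\bf Proof of Theorem~\ref{main}.} Choose integers $p_1\ge8$ and $p_j\ge2^{j+4}\sum_{i<j}b_ip_i$, and put $\iota(t)=(p_it)_i\in G$. Suppose that $y$ and $\iota(t)$ have the same first $m$ circle coordinates. Successively for $j>m$, move $t$ by at most $\pi/p_j$ so that $p_jt=y_j$. The limit $t'$ satisfies $|t'-t|\le2^{-m}$ and $\sum_ib_i|y_i-p_it'|\le2^{-m-2}$. Therefore
\begin{equation}\label{transfer}
|h(y)-h(\iota(t'))|\le2^{-m-2}\Vert h\Vert_\infty
\end{equation}
for all polynomials $h$ with spectrum in the box.

Taking $m=0$, we get $\Vert h\Vert_\infty\le\frac43\Vert h\circ\iota\Vert_\infty$. So $\lambda\mapsto\sum\lambda_ip_i$ is a bijection from $\Lambda_0$ onto a set $\Lambda\subseteq\Z$. By taking $w^*$-limits of the $h_n$ in one direction, and of Fej\'er means in the other, we see that this relabelling of the coefficients is an isomorphism $J\colon L^\infty_{\Lambda_0}(G)\to L^\infty_\Lambda$. It carries translation by $\iota(t)$ to translation by $t$. By $(\ast)$, $Jf$ has no unique invariant mean, so $\Lambda$ is not a Lust-Piquard set.

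Let $g=Jh$, with Fej\'er means $g^{(N)}$. If $x\in\cT(\iota(t),m)$, then $h(x)$ is the limit, as $N\to\infty$, of averages of $J^{-1}g^{(N)}$ over points which agree with $\iota(t)$ on the first $m$ levels. By \eqref{transfer} and Proposition~\ref{crit}, for every constant $c$,
$$|Qh(\iota(t))-c|\le\mathop{\rm ess\,lim\,sup}_{t'\to t}|g(t')-c|.$$
For $u\in\cC(\T)$, put $P(u+g)=u+(Qh)\circ\iota$. With $c=-u(t)$, the inequality shows that $P$ is well defined and has norm $1$. With $c=g(t)$, it gives the last assertion.\qed

\noindent{\bf Remark.} If $\cC_\Lambda$ contains a $c_0$-sequence $(f_n)$, then $L^\infty_\Lambda/\cC_\Lambda$ does not embed into $\ell_\infty$. Indeed, an operator on $\ell_\infty$ which vanishes on $c_0$ vanishes on $\ell_\infty(A)$ for some infinite $A$ (\cite{AK}, Theorem 2.5.4). An embedding would thus make $\sum_{n\in A}a_nf_n$ continuous for all bounded $(a_n)$, and Sobczyk's theorem would give a contradiction as in Corollary~\ref{cor}.

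\section{Convolution equations}

To obtain a forgetful set, we shall arrange that every sum $\eta\sum\sigma$ of successive tests, where $\eta=2^{-12}$, nearly coincides on $\cC_{\Lambda_0}$ with a probability measure $\nu$. The function $f$ must then satisfy $\nu\star f\approx\eta\sum\sigma\star f$. We look for it in the form $\sum_rF_r$, with $\nu\star F_0\approx0$ and $\nu\star F_r\approx\eta\sum\sigma\star F_{r-1}$.
\medskip

\noindent{\bf Parameters.} We shall choose integers $L_0\ge100$ and $L_{s+1}\ge2L_s$. Put $m_0=0$ and $m_{s+1}=m_s+L_s$. The integer $L_s$ is chosen when the levels $n\le m_s$ have been constructed. For $m_s<n\le m_{s+1}$, put
$$\tau_n=1/L_s,\qquad R_n=2^s,\qquad\kappa_n=2^{-n}\tau_n.$$
Thus $\sum_{n>m_s}\kappa_n\le1/L_s$ and $\sum_{n>m_s}\tau_n^2\le2/L_s$.

At level $n$ we use two disjoint finite sets $J_n'$ and $J_n''$, with $|J_n''|\ge|J_n'|=3R_n^2/\kappa_n$, and a finite symmetric set $\Delta_n\subseteq G_n$ containing $0$. The sets $J_n''$ and $\Delta_n$ will be specified in Section 4. The present section is valid for any choice of them.

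A \emph{seed} of level $n$ is a random pair $\omega_n=(i_n,j_n)$ with independent entries. Here $i_n$ is uniform on $\{0,1\}$. With probability $1/4$, $j_n$ is uniform on $J_n'$, and with probability $3/4$ it is uniform on $J_n''$. Seeds of different levels are independent, and $\Omega_n$ is the finite probability space of $(\omega_1,\dots,\omega_n)$.
\medskip

\noindent{\bf Routes.} A \emph{route} consists of a formal sign $\pm$ and finitely many tests with disjoint ranges. Each of these tests must start at some $m_s$ and have length $L_s$, and the level $n$ components of its points $u_j,v_j$ must lie in $\Delta_n$.

If $n$ is in the range of a test $\sigma$ of the route, say $n_{q-1}<n\le n_q$, let $\beta_n$ be the image of $\eta\sigma$ on $H_n$, and let $w_{n,0},w_{n,1}$ be the level $n$ components of $u_q,v_q$. The terms $j>q$ of \eqref{test} have image $0$. Hence
\begin{equation}\label{beta}
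\beta_n=\tfrac12\big(\alpha_{n,0}\otimes\delta_{w_{n,0}}+\alpha_{n,1}\otimes\delta_{w_{n,1}}\big),\qquad\Vert\alpha_{n,i}\Vert\le2\eta,
\end{equation}
where the real measures $\alpha_{n,0}$ and $\alpha_{n,1}$ on $H_{n-1}$ collect the terms containing $u_q$ and $v_q$ respectively. They depend only on the length of $\sigma$, on the $n_j<n$, and on the components of its points at the levels below $n$. If $n$ is in no range, we put $\beta_n=\alpha_{n,i}=0$ and $w_{n,i}=0$.

The two \emph{types} of the route at level $n$ are the lists
$$a_{n,i}=\big(\hbox{the sign},\ (\alpha_{p,0},\alpha_{p,1},w_{p,0},w_{p,1})_{p<n},\ \alpha_{n,i}\big),\qquad i=0,1.$$
The last entry of a type $a$ is denoted by $\alpha_a$. There are finitely many possible types at level $n$, and they are known before $G_n$ is defined. A \emph{label} of level $n$ is a pair $\ell=(a,\omega)$, where $a$ is a type and $\omega\in\Omega_{n-1}$. Changing the sign of a route and replacing its points by their opposites defines involutions $a\mapsto\bar a$ and $\ell\mapsto\bar\ell=(\bar a,\omega)$.

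Let $I_n$ be the set of the labels of sign $+$, and put
$$G_n=G_n'\times G_n'',\qquad G_n'=\T^{I_n\times J_n'},\qquad G_n''=\T^{I_n\times J_n''}.$$
For $\ell\in I_n$, let $\be(\ell,j)\in G_n$ have the coordinate $2\pi/3$ at $(\ell,j)$ and $0$ elsewhere, and let $\be(\bar\ell,j)=-\be(\ell,j)$. The \emph{carrier} of a route is the law $\nu$ of the random point $x\in G$ given by
$$x_n=w_{n,i_n}+\be\big((a_{n,i_n},(\omega_1,\dots,\omega_{n-1})),\,j_n\big).$$
The point $(x_1,\dots,x_{n-1})$ is determined by either label $\ell=(a_{n,i},(\omega_1,\dots,\omega_{n-1}))$. We call it $x(\ell)$. By induction, $x(\bar\ell)=-x(\ell)$.

For a type $a$ of level $n$, let $\mu_a$ be the law on $H_n$ of $\big(x(\ell),\be(\ell,j_n)\big)$, where $\ell=(a,\omega)$ and $\omega$ is random. For every function $d$ on $H_n$,
\begin{equation}\label{nu}
\nu\star d=\tfrac12\sum_{i=0}^1\delta_{w_{n,i}}\star\mu_{a_{n,i}}\star d.
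\end{equation}

\noindent{\bf Words.} Round each coordinate of $y\in G_n$ to the nearest multiple of $2\pi/3$, using half-open arcs. This gives a vector $[y]$ with entries in $\Z/3\Z$. We call $y=(y',y'')$ a \emph{word of length $r$} if $[y']$ has exactly $r$ non-zero entries and $[y'']$ is constant on each block $\{\ell\}\times J_n''$. An entry $1$ of $[y']$ at $(\ell,j)$ has the label $\ell$, and an entry $-1$ has the label $\bar\ell$. So a word of length $r$ has $r$ labels.

\begin{lemme}\label{coll}
Let $y\in G_n$, and let $j^1,\dots,j^b$, with $b\le R_n$, be independent copies of $j_n$. Outside an event of probability at most $\kappa_n$, the following holds for all labels $\ell_1,\dots,\ell_b$ and all $r\le R_n$. The point $y+\sum_l\be(\ell_l,j^l)$ is a word of length $r$ if and only if all the $j^l$ are in $J_n'$ and $y$ is a word of length $r-b$. Its labels are then those of $y$ together with $\ell_1,\dots,\ell_b$.
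\end{lemme}

\noindent{\bf Proof.} If $[y]$ differs in more than $2R_n$ places from $[y_0]$ for every word $y_0$ of length $0$, both conditions fail. Otherwise, fix a $y_0$ for which there are at most $2R_n$ such places. With probability at least $1-3R_n^2/|J_n'|$, the $j^l$ are distinct and differ from the second indices of these places. The addition then creates $b$ new places of disagreement with $[y_0]$, and keeps the old ones. As $3R_n<|J_n''|$, a block is constant if and only if it contains none of these places.\qed

\noindent{\bf Kernels.} A \emph{kernel} of order $r$ and level $n$ is a bounded real Borel function $\Phi(z;\ell_1,\dots,\ell_r)$ of $z\in H_{n-1}$ and of $r$ labels of level $n$. Measures act on it through the variable $z$. A function $F$ on $H_p$, $p<n$, gives the kernel
$$F^{[r]}(z;\ell_1,\dots,\ell_r)=F\big(z+x(\ell_1)+\dots+x(\ell_r)\big).$$
Let $E_l$ integrate the seeds of $\ell_l$, its type being fixed, and let $E_l^t$ integrate only those of level $>m_t$. Define
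$$\Vert\Phi\Vert_{(t)}=\max_{B\subseteq\{1,\dots,r\}}2^{|B|}\Big\Vert\prod_{l\in B}(E_l^t-E_l)\Phi\Big\Vert_\infty.$$
We have $\Vert\Phi\Vert_\infty\le\Vert\Phi\Vert_{(t)}\le4^r\Vert\Phi\Vert_\infty$. We also need the seminorms
\begin{align*}
U_t(\Phi)&=\max_l\big\Vert E_l^t|\Phi-E_l^t\Phi|\big\Vert_\infty,\\
V_k(\Phi)&=\sup\frac1k\sum_{j=1}^k\E\Big|\Phi\Big(z+u_j+\sum_{i>j}X_i\Big)-\Phi\Big(z+v_j+\sum_{i>j}X_i\Big)\Big|.
\end{align*}
In $V_k$, the supremum is over $z$, over the (omitted) labels and over the data of all the tests of length $k$; the $X_i$ are independent and uniform on $\{u_i,v_i\}$. For a function $F$ we put $U_t(F)=U_t(F^{[1]})$. For every test $\sigma$ of length $k$,
\begin{equation}\label{sV}
\Vert\sigma\star F\Vert_\infty\le V_k(F).
\end{equation}

An \emph{$s$-gauge} is one of the seminorms $V_k$, $k\ge1$, or $U_t$, $t\ge s$. Its \emph{scale} is $\eps(V_k)=1/k$ or $\eps(U_t)=L_t^{-1/2}$. Gauges, and the norms $\Vert\ \Vert_{(t)}$, are invariant under translation in $z$. Every gauge $\cS$ satisfies $\cS(\Phi)\le2\Vert\Phi\Vert_\infty$ and $\cS(F^{[r]})\le\cS(F)$.

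The next lemma produces a kernel with prescribed marginals. Hoeffding's decomposition \cite{Ho} does this linearly, but with a constant which grows with $r$. We need an absolute constant.

\begin{lemme}\label{glue}
Let $r\ge1$ and $0<\gamma\le1$. There are $\delta_0>0$ and $K\ge1$, depending only on $r$, $\gamma$ and $|\Omega_{m_s}|$, with the following property. Let $\phi_1,\dots,\phi_r$ be kernels of order $r$ and level $n>m_s$ such that
$$E_l\phi_l=\phi_l,\qquad E_l\phi_{l'}=E_{l'}\phi_l,\qquad\Vert\phi_l\Vert_{(s)}\le\gamma,\qquad U_s(\phi_l)\le\delta_0.$$
Then there is a kernel $T$ such that
$$E_lT=\phi_l,\qquad\Vert T\Vert_{(s)}\le3\gamma,\qquad\cS(T)\le K\max_l\cS(\phi_l)\ \hbox{ for every $s$-gauge }\cS.$$
If permuting the labels permutes the $\phi_l$ accordingly, then $T$ is symmetric.
\end{lemme}

\noindent{\bf Proof.} Call the seeds of level $\le m_s$ \emph{early}, and the others \emph{late}. Write $E_l=E_l'E_l''$, where $E_l'$ integrates the early seeds of $\ell_l$ and $E_l''=E_l^s$. A set as a subscript denotes the product of the corresponding operators. For $Z\ne\emptyset$, the kernel $\phi_Z=E_Z\phi_l$ does not depend on $l\in Z$. For $A=\{l_1,\dots,l_p\}$, listed in any order, put
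\begin{equation}\label{TA}
T_A=\sum_{\emptyset\ne Z\subseteq A}(-1)^{|Z|+1}\phi_Z=\sum_{q=1}^p(I-E_{l_1})\cdots(I-E_{l_{q-1}})\phi_{l_q}.
\end{equation}
In particular, $T^1=T_{\{1,\dots,r\}}$ satisfies $E_lT^1=\phi_l$ for all $l$.

Let $\delta>0$ be small, and put $\delta_0=\delta^2/(4|\Omega_{m_s}|)^r$. The constants in $O(\delta)$ below depend only on $r$. Define
$$b_l=\max|(I-E_l'')E_B''\phi_Z|,\qquad\theta_l=\min\big(1,(2-b_l/\delta)^+\big),$$
where the maximum is over all $B$, all $Z\neq\emptyset$, and all values of the early seeds of the $r$ labels. Thus $\theta_l$ does not depend on the early seeds. Since $E_l''b_l\le\delta^2$, the event $\theta_l<1$ has probability at most $\delta$ in the late seeds of $\ell_l$, whatever the other variables are. Put
$$T^0=\sum_{Z\ne\emptyset}(-1)^{|Z|+1}\Big(\prod_{l\in Z}\theta_l\Big)\phi_Z,\qquad T=T^1+\Pi T^0,\qquad\hbox{where }\Pi=\prod_{l=1}^r(I-E_l).$$
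Clearly $E_lT=\phi_l$, and the assertion about symmetry holds. When the late seeds are fixed, $T^0$ is the average of the $T_A$ over a random set $A$ which contains each $l$ independently with probability $\theta_l$.

If $\theta_l=1$, then $l\in A$, and
$$E_l'T_A=\phi_l+E_l'(I-E_l'')T_{A\setminus\{l\}}=\phi_l+O(\delta).$$
Hence $E_l(T^0-T^1)=O(\delta)$ everywhere. As $\Pi T^1=0$, we get $T-T^0=(I-\Pi)(T^1-T^0)=O(\delta)$.

Now fix $B$. Outside an event of probability at most $r\delta$ in the late seeds of the labels indexed by $B$, the random set $A$ always contains $B$. List $A$ with the elements of $B$ first. Every $l\in A$ has $b_l<2\delta$. Therefore, for all values of the early seeds,
$$T_A=E_A''T_A+O(\delta)=\sum_qE_A''\prod_{q'<q}(E''_{l_{q'}}-E_{l_{q'}})\,\phi_{l_q}+O(\delta).$$
The $q$-th term is bounded by $2^{1-q}\gamma$. The operator $\prod_{l\in B}(I-E_l')$ annihilates the terms with $q\le|B|$ and fixes the others. Averaging over $A$ and applying $E_B''$, we obtain
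$$\Big\Vert\prod_{l\in B}(E_l''-E_l)T^0\Big\Vert_\infty\le2^{1-|B|}\gamma+O(\delta).$$
So $\Vert T\Vert_{(s)}\le3\gamma$ for a suitable $\delta=\delta(r,\gamma)$.

Finally, an $s$-gauge is not increased by $E_l$, by $E_l''$, or by giving fixed values to the early seeds. If $\Psi$ is $1$-Lipschitz for the $\ell_1$-norm on a cube containing the values of $(\Phi_1,\dots,\Phi_p)$, then $\cS(\Psi(\Phi_1,\dots,\Phi_p))\le2\sum\cS(\Phi_i)$. Now $T^0$ is a Lipschitz function of kernels obtained from the $\phi_l$ by these operations. Their number and the Lipschitz constant are bounded in terms of $r$, $\delta$ and $|\Omega_{m_s}|$. This gives $K$.\qed

We turn kernels into functions as follows. Let $r\le2^s$, and let $T_p$, for $p>m_s$, be symmetric kernels of order $r$ and level $p$, with $|T_p|\le1$. Put $F_p=0$ for $p\le m_s$. For $p>m_s$, $z\in H_{p-1}$ and $y\in G_p$, put
\begin{equation}\label{rec}
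F_p(z,y)=(1-\tau_p)F_{p-1}(z)+\tau_pT_p\Big(z-\sum_lx(\ell_l);\ell_1,\dots,\ell_r\Big)
\end{equation}
if $y$ is a word of length $r$ with labels $\ell_1,\dots,\ell_r$, and $F_p(z,y)=F_{p-1}(z)$ otherwise.

\begin{lemme}\label{relax}
For every $n>m_s$ and every $s$-gauge $\cS$,
$$\Vert F_n^{[r]}\Vert_{(s)}\le\max_{p\le n}\Vert T_p\Vert_{(s)}+\frac{2\cdot4^r}{L_s},\qquad\cS(F_n)\le2\max_{p\le n}\cS(T_p)+16\,\eps(\cS).$$
\end{lemme}

\noindent{\bf Proof.} Let $\chi_p$ be the indicator function of the words of length $r$ if $m_s<p\le n$, and $\chi_p=0$ otherwise. Put $\pi_p(z)=\prod_{q>p}(1-\tau_q\chi_q(z_q))$ and $W_p=\pi_p-\pi_{p-1}\geq0$. Then $W_p$ depends only on the levels $\ge p$, and $\sum W_p\le1$. For every $m$,
\begin{equation}\label{unfold}
F_n=\pi_mF_{\min(m,n)}+\sum_{p>m}W_p\Theta_p,
\end{equation}
where $\Theta_p$ is the value of $T_p$ which appears in \eqref{rec}. In particular, $|F_n|\le\max\Vert T_p\Vert_\infty$.
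\smallskip

1) \emph{The gauge $V_k$.} For the $j$-th difference, use \eqref{unfold} with $m=n_j$. The weights are the same at the two points: they are those of $z+\sum_iX_i$. By \eqref{rec}, passing through the levels $n_{j-1}<q\le n_j$ changes the function by at most $2\big(1-\prod_q(1-\tau_q\chi_q)\big)$. So the first term contributes at most $4\,\E(\pi_{n_j}-\pi_{n_{j-1}})$, and the sum of these contributions is at most $4$.

For a given $p$, condition on the $X_i$ with $n_i\ge p$. This fixes $W_p$ and the labels in $\Theta_p$. The differences of $\Theta_p$ for the $j$ with $n_j<p$ then have total expected modulus at most $kV_k(T_p)$. Hence $V_k(F_n)\le4/k+\max V_k(T_p)$.
\smallskip

2) For the other two estimates, let $t\ge s$ and $b\le2^s$. Evaluate \eqref{unfold}, with $m=m_t$, at $z+x^1+\dots+x^b$, where the $x^l$ are the random points of $b$ routes, with independent seeds. Let $\xi_p$ record, for each of them, the value of $i_p$ and whether $j_p\in J_p'$.

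Whatever the seeds of level $\le m_t$ are, Lemma~\ref{coll} applies at all the levels $p>m_t$, outside an event of probability at most $1/L_t$. Outside this event, the $\chi_p$ with $p>m_t$ are functions of $\xi_p$ alone, and
$$\Theta_p=T_p(z';\ell_1,\dots,\ell_b,\ell_{b+1},\dots,\ell_r).$$
Here $\ell_1,\dots,\ell_b$ carry the seeds of $x^1,\dots,x^b$ below level $p$. Their types, the other labels and the point $z'=(z_1,\dots,z_{p-1})-\sum_{l>b}x(\ell_l)$ depend only on $\xi_p$. Let $F^\circ$ be given by these formulas everywhere. Then $|F^\circ|\le1$, and $F^\circ$ differs from $F_n(z+\sum x^l)$ by at most $2/L_t$ in mean over the seeds of level $>m_t$.

Take $t=s$ and $b=|B|\ge1$, the labels outside $B$ being absorbed in $z$. Condition the $p$-th term of $F^\circ$ on $(\xi_q)_{q\ge p}$. We see that $\prod_{l\in B}(E_l^s-E_l)F^\circ$ is bounded by $2^{-b}\max\Vert T_p\Vert_{(s)}$. This gives the first inequality.

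Take now $b=1$, and fix the seeds of level $\le m_t$. Replace each $\Theta_p$ by its conditional expectation given $\xi_p$. This changes $F^\circ$ by at most $\max U_t(T_p)$ in mean. The result is a function of the independent variables $\xi_p$, and changing $\xi_p$ changes it by at most $4\tau_p$. Its variance is therefore at most $16\sum_{p>m_t}\tau_p^2\le32/L_t$. Hence
$$U_t(F_n)\le2\Big(\frac2{L_t}+\max_pU_t(T_p)+\sqrt{32/L_t}\Big),$$
which finishes the proof.\qed

Let $s(r)$ be the least $s\ge0$ with $r\le2^s$. Thus $r\le R_n$ if and only if $n>m_{s(r)}$. Given kernels $T_{r,n}$ of order $r$, let $F_{r,n}$ be defined by \eqref{rec} with $s=s(r)$, and put $d_{r,n}=F_{r,n}-F_{r,n-1}$ and $d_{-1,n}=0$.

\begin{proposition}\label{tower}
One can choose the $L_s$, and symmetric kernels $T_{r,n}$ for $0\le r\le R_n$, so that $T_{0,n}=1$, $|T_{r,n}|\le4^{-r}$ and, for every type $a$ of level $n$,
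\begin{equation}\label{approx}
\Vert\mu_a\star d_{r,n}-\alpha_a\star d_{r-1,n}\Vert_\infty\le4^{-r}\kappa_n.
\end{equation}
The kernels of level $n$ are defined before $J_n''$ and $\Delta_n$ are chosen.
\end{proposition}

\noindent{\bf Proof.} 1) Put $D_{r,n}=T_{r,n}-F_{r,n-1}^{[r]}$. We shall ensure that
\begin{equation}\label{marg}
E_lD_{r,n}=4\,\alpha_{a_l}\star D_{r-1,n}\qquad(1\le l\le r),
\end{equation}
where $a_l$ is the type of $\ell_l$, and $D_{r-1,n}$ is evaluated at the other labels.

This implies \eqref{approx}. Indeed, outside the event of Lemma~\ref{coll}, the number $d_{r,n}(z+x(\ell),y+\be(\ell,j))$ is equal to
$$\tau_nD_{r,n}\Big(z-\sum_{l<r}x(\ell_l);\ell_1,\dots,\ell_{r-1},\ell\Big)$$
if $j\in J_n'$ and $y$ is a word with labels $\ell_1,\dots,\ell_{r-1}$, and to $0$ otherwise. By \eqref{marg}, this expression has mean $\alpha_a\star d_{r-1,n}(z,y)$. The exceptional event contributes at most $4\cdot4^{-r}\tau_n\kappa_n$.
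\smallskip

2) Put $g_0=1$ and $g_r=64\eta\,g_r'$, where $g_r'=g_{r-1}$ if $s(r)=s(r-1)$, and $g_r'=4^{r-1}g_{r-1}$ otherwise. The second case occurs only when $r-1$ is a power of $2$. So $g_r\le(64\eta)^r4^{2r}=4^{-r}$.

We argue by induction on $n$, and for each $n$ on $r$. Besides \eqref{marg}, we require that, for $s=s(r)$ and every $s$-gauge $\cS$,
\begin{equation}\label{hyp}
\Vert T_{r,n}\Vert_{(s)},\ \Vert F_{r,n}^{[r]}\Vert_{(s)}\le g_r,\qquad\cS(T_{r,n}),\ \cS(F_{r,n})\le M_r\,\eps(\cS)^{2^{-r}}.
\end{equation}
The constant $M_r$ will depend only on $r$ and on the levels $\le m_s$. For $r=0$, \eqref{hyp} holds with $M_0=16$, by Lemma~\ref{relax} and since $0\le F_{0,n}\le1$.

Let $r\ge1$, $s=s(r)$, $q=2^{-r}$ and $n>m_s$. Condition \eqref{marg} means that $E_lT_{r,n}=\phi_l$, where
$$\phi_l=E_lF_{r,n-1}^{[r]}+4\,\alpha_{a_l}\star D_{r-1,n}.$$
We have $E_l\phi_l=\phi_l$, and $E_{l'}\phi_l=E_l\phi_{l'}$ by \eqref{marg} for $r-1$. The first term is $(\nu\star F_{r,n-1})^{[r-1]}$, where $\nu$ is the carrier of a route having the type $a_l$. By \eqref{beta}, \eqref{nu} and \eqref{approx} at the previous levels,
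$$\nu\star F_{r,n-1}=\sum_{m_s<p<n}\beta_p\star d_{r-1,p}+\sum_{m_s<p<n}\psi_p,$$
where $\psi_p$ is a function on $H_p$ with $|\psi_p|\le\kappa_p$. The first sum telescopes on the range of each test. It therefore consists of:

a) at most one term $\eta\,\sigma\star(F_{r-1,p}-F_{r-1,m_s})$, from a test starting before $m_s$;

b) for each $t\ge s$, at most one term $\eta\,\sigma\star F_{r-1,p}$, with $\sigma$ of length $L_t$.

\noindent By \eqref{sV} and \eqref{hyp}, the term of index $t$ in b) is bounded by $M_{r-1}L_t^{-2q}$. By the definition of $g_r'$, the kernels $T_{r-1,n}$ and $F_{r-1,p}^{[r-1]}$ have $\Vert\ \Vert_{(s)}$-norm at most $g_r'$. So a) contributes at most $4\eta g_r'$ to this norm, and $4\alpha_{a_l}\star D_{r-1,n}$ at most $16\eta g_r'$. Hence
\begin{equation}\label{size}
\Vert\phi_l\Vert_{(s)}\le20\eta\,g_r'+4^r\Big(M_{r-1}\sum_{t\ge s}L_t^{-2q}+\frac1{L_s}\Big).
\end{equation}

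Now let $\cS$ be an $s$-gauge of scale $\eps$. On the term of index $t$ in b), it is at most
$$2M_{r-1}\min(\eps,1/L_t)^{2q}\le2M_{r-1}\,\eps^q\,2^{-tq}.$$
We have $V_k(\psi_p)\le2p\kappa_p/k$, and $U_t(\psi_p)=0$ for $p\le m_t$; so $\cS(\sum\psi_p)\le\eps$. The remaining terms are controlled directly by \eqref{hyp}. Thus, with $c_r$ depending only on $r$,
\begin{equation}\label{gauge}
\cS(\phi_l)\le c_rM_{r-1}\,\eps(\cS)^q.
\end{equation}

3) Let $\delta_0$ and $K$ be given by Lemma~\ref{glue} for $\gamma=21\eta g_r'$, and put $M_r=2Kc_rM_{r-1}+16$. For all the $r$ with $s(r)=s$, these constants are defined successively \emph{before $L_s$ is chosen}. Since $L_t\ge2^{t-s}L_s$, we can take $L_s$ so large that, for these finitely many $r$, the right-hand side of \eqref{size} is at most $21\eta g_r'$, \eqref{gauge} gives $U_s(\phi_l)\le\delta_0$, and $2\cdot4^r/L_s\le\eta g_r'$.

These conditions do not involve $n$. Lemma~\ref{glue} now provides $T_{r,n}$, with $\Vert T_{r,n}\Vert_{(s)}\le63\eta g_r'$, and Lemma~\ref{relax} gives \eqref{hyp}.\qed

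\section{A forgetful set}

We begin with a lemma on sampling without replacement. Let $\zeta=\e^{2\pi i/3}$, and let $v$ be a complex number with $|v|\le2/5$. The numbers $p_c=\frac13\big(1+2\,{\rm Re}(v\zeta^{-c})\big)$, for $c=0,1,2$, are at least $1/15$, their sum is $1$, and $\sum p_c\zeta^c=v$.

For a large multiple $N$ of $3$, fix multiples $N_c$ of $3$, with sum $N$, such that $|N_c-Np_c|\le6$. Let $\Xi(v)$ be the set of the sequences $(\xi_j)_{j\le N}$ in which $\zeta^c$ occurs $N_c$ times. All of them have the same mean, which is within $18/N$ of $v$. For $y\in(\Z/3\Z)^N$, let $\Psi_v(y)$ be the average of $\prod_j\xi_j^{y_j}$ over $\Xi(v)$. Subtract from $y$ one of its most frequent values, and let $n_\pm(y)$ be the number of entries $\pm1$ of the result.

\begin{lemme}\label{sample}
We have $\sup_y\big|\Psi_v(y)-v^{n_+(y)}\,\bar v^{\,n_-(y)}\big|\to0$ as $N\to+\infty$.
\end{lemme}

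\noindent{\bf Proof.} As $\prod\xi_j=1$, we may assume that the subtracted value is $0$. Fix $q$. Any $2q$ of the $\xi_j$ are asymptotically independent, with law $(p_c)$. This settles the case $n_++n_-\le q$.

Otherwise, pair $q$ places where $y\ne0$ with $q$ places where $y=0$, and exchange the values of $\xi$ at random within each pair. A pair with two different values produces a factor of modulus $1/2$. Hence the upper limit of $|\Psi_v(y)|$, uniformly in such $y$, is at most $\big(\frac12(1+\sum p_c^2)\big)^q$, while $|v|^{n_++n_-}\le(2/5)^q$. Let $q\to+\infty$.\qed

\noindent{\bf Proof of Theorem~\ref{torus}.} 1) \emph{Completion of level $n$.} Put $d_n=\sum_{r\le R_n}d_{r,n}$. By \eqref{approx},
$$\Vert\mu_a\star d_n-\alpha_a\star d_n\Vert_\infty\le\eps_n:=2\kappa_n+4\eta\,\tau_n4^{-R_n},$$
and $\sum\eps_n\le1/40$. We have $d_n(z,y',y'')=d'(z,y')\,\chi''(y'')$, where $\chi''$ is the indicator function of the set where $[y'']$ is constant on every block, and $d'$ does not depend on $J_n''$.

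Write $\mu_a=\frac14\mu_a'+\frac34\mu_a''$, according to whether $j_n\in J_n'$ or $j_n\in J_n''$. Consider the measure $\rho_a=\alpha_a-\frac14\mu_a'$ on $H_{n-1}\times G_n'$. Since $\mu_a''\star d_n$ vanishes at $y''=0$, we have $\Vert\rho_a\star d'\Vert_\infty\le\eps_n$.

On $G_n'$, and on $G_n''$ once $J_n''$ is fixed, choose products $\cK_n'$ and $\cK_n''$ of Fej\'er kernels which give mass at least $3/4$ to the points whose rounding is $0$. Put $\cK_n=\bigotimes_{p\le n}(\cK_p'\otimes\cK_p'')$. Write
$$g=(\cK_{n-1}\otimes\cK_n')\star d'=\sum_{\lambda\in\Sigma}c_\lambda\lambda,$$
with $\Sigma$ finite. For $\ell=(a,\omega)$, put $\pi_\ell=\frac43\,\delta_{-x(\ell)}\ast\rho_a$. Then
$$\Vert\pi_\ell\Vert\le2/5,\qquad\Vert\pi_\ell\star g\Vert_\infty\le\tfrac43\eps_n,\qquad\pi_{\bar\ell}(\lambda)=\overline{\pi_\ell(\lambda)}.$$
Let $N=|J_n''|$, denote by $y_\ell''$ the blocks of $y''$, and define
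$$\tilde g(z,y',y'')=\sum_{\lambda\in\Sigma}c_\lambda\,\lambda(z,y')\prod_{\ell\in I_n}\Psi_{\pi_\ell(\lambda)}\big([y_\ell'']\big).$$
By Lemma~\ref{sample}, for $N$ large, $\tilde g(\cdot,\cdot,y'')$ is uniformly close to the function obtained from $g$ by applying $\pi_\ell$ exactly $n_+([y_\ell''])$ times and $\pi_{\bar\ell}$ exactly $n_-([y_\ell''])$ times, for each $\ell\in I_n$. That function is $g$ if $\chi''(y'')=1$, and it is bounded by $\frac43\eps_n$ otherwise. We fix $N\ge|J_n'|$ so that $\Vert\tilde g-g\chi''\Vert_\infty\le2\eps_n$ and $18|\Sigma|/N\le2^{-n}$. The polynomial $\tilde d_n=\cK_n''\star\tilde g$ satisfies
\begin{equation}\label{close}
\Vert\tilde d_n-\cK_n\star d_n\Vert_\infty\le2\eps_n.
\end{equation}

Let $\Lambda_n$ be its spectrum. The set $\Lambda_0=\bigcup_{n\ge1}\Lambda_n$ lies in the box given by the degrees $b_i$ of the Fej\'er kernels. We finish level $n$ by choosing $\Delta_n$ to be $2^{-n}$-dense in $G_n$ for the distance $\sum b_i|y_i-y_i'|$.
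\smallskip

2) \emph{$\Lambda_0$ is forgetful.} Translation by $2\pi/3$ multiplies the function $t\mapsto\xi^{[t]}$ by $\xi$. So, if $(\lambda,\lambda'')\in\Lambda_n$ and $\ell\in I_n$, the sequence $\big(\lambda''(\be(\ell,j))\big)_{j\in J_n''}$ belongs to $\Xi(\pi_\ell(\lambda))$. In particular $\lambda''$ is not trivial. Moreover, for labels of either sign, the mean of this sequence depends only on $\ell$ and $\lambda$, and it is within $18/N$ of $\pi_\ell(\lambda)$. Since $\lambda(x(\ell))\,\pi_\ell(\lambda)=\frac43\rho_a(\lambda)$, we obtain
$$\mu_a\big((\lambda,\lambda'')\big)=\tfrac14\mu_a'(\lambda)+\rho_a(\lambda)+o_a(\lambda)=\alpha_a(\lambda)+o_a(\lambda),\qquad|o_a(\lambda)|\le18/N.$$
The error depends only on $\lambda\in\Sigma$. Therefore
\begin{equation}\label{exact}
\Vert\mu_a\star d-\alpha_a\star d\Vert_\infty\le2^{-n}\Vert d\Vert_\infty\qquad\hbox{for every }d\in\cC_{\Lambda_n}.
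\end{equation}

Let $h\in L^\infty_{\Lambda_0}$ with $\Vert h\Vert_\infty\le1$. Then $h_0=0$ and $h_n-h_{n-1}\in\cC_{\Lambda_n}$. For every route, \eqref{beta}, \eqref{nu} and \eqref{exact} give
$$|\nu(h_n-h_{n-1})-\beta_n(h_n-h_{n-1})|\le2^{1-n}.$$
Sum over $n$, up to the end of the last test. As $\nu$ is a probability, we get
\begin{equation}\label{key}
\Big|\sum_{\sigma\ {\rm in\ the\ route}}\langle\sigma,h\rangle\Big|\le3/\eta.
\end{equation}

Suppose that, for some $c>0$ and infinitely many $s$, a test $\sigma_s$ of length $L_s$ starting at $m_s$ has $|\langle\sigma_s,h\rangle|\ge c$. Moving the components of its points into the sets $\Delta_n$ changes this number by at most $2^{1-m_s}$, by \eqref{bern}. After extraction, the ranges are disjoint and $\langle\sigma_s,h\rangle$ has a non-zero limit. Any finite number of these tests form a route, and this contradicts \eqref{key}.
\smallskip

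3) \emph{The function $f$.} The sums $f_n=\tilde d_1+\dots+\tilde d_n$ form a martingale. By \eqref{close} and $|F_{r,n}|\le4^{-r}$,
$$\Vert f_n-\cK_n\star F_{0,n}\Vert_\infty\le\tfrac13+\tfrac1{20}<\tfrac12.$$
As $0\le F_{0,n}\le1$, the martingale is bounded. Its limit $f$ is in $L^\infty_{\Lambda_0}$, and $\hat f(0)=0$. If $\chi_p$ is the indicator function of the words of length $0$ in $G_p$, then
$$\cK_n\star F_{0,n}(z)=1-\prod_{p\le n}\big(1-\tau_p\,(\cK_p\star\chi_p)(z_p)\big),\qquad(\cK_p\star\chi_p)(0)\ge\tfrac12.$$
Given $z^1,\dots,z^q\in G$, define $y\in G$ by $y_p=-z^i_p$ when $m_s<p\le m_{s+1}$ and $s\equiv i\pmod q$. The sum of the $\tau_p$ over each of these intervals is $1$, so $\cK_n\star F_{0,n}(y+z^i)\to1$ for every $i$. Thus ${\rm Re}\,f_n(y+z^i)\ge1/2$ for all $i$ when $n$ is large. Every convex combination of the $f(\cdot+z^i)$ therefore has norm at least $1/2$.\qed

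\noindent{\bf Question.} Can the set of Theorem~\ref{main} be chosen so that $P$ maps $L^\infty_\Lambda$ into $\cC_\Lambda$? Our proof does not give this: the spectrum of $Qh$ may contain restrictions of elements of $\Lambda_0$ to the groups $H_n$, and these need not belong to $\Lambda_0$.

\section{Invariant means and $IP$-sets}

An \emph{$IP$-set} is the set of all the finite sums $\sum\eps_kp_k$, with $\eps_k\in\{0,1\}$, of a sequence of integers $(p_k)$. It is shown in \cite{LLQR}, Theorem 4.2, that some Hilbert sets are Lust-Piquard sets, and it is asked there whether an $IP$-set can be one.

\begin{theoreme}
No infinite $IP$-set is a Lust-Piquard set.
\end{theoreme}

\noindent{\bf Proof.} We follow Katznelson's idea for $\N$, namely to make a function with a large integral small on a dense open set. The factors we use are the matrix products known in physics from interaction-free measurement \cite{Kw}.

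Let $R$ be the rotation matrix of angle $\pi/(2M+2)$, and $D(w)={\rm diag}(1,w)$. Let $u_M(w_1,\dots,w_M)$ be the upper left entry of
$$R\,D(w_1)\,R\cdots D(w_M)\,R.$$
This polynomial has degree at most $1$ in each variable, and $|u_M|\le1$ when all $|w_j|=1$. Moreover $u_M(1,\dots,1)=0$, and
$$u_M(0)=\cos^{M+1}\Big(\frac\pi{2M+2}\Big)\mathop{\longrightarrow}_{M\to+\infty}1.$$
Choose $M_k$ so that $\prod_ku_{M_k}(0)\ge1/2$.

Let $F$ be an infinite $IP$-set. By symmetry, and after discarding generators, we may assume that all the generators are positive. Among any $k$ integers, some non-empty subfamily has a sum divisible by $k$. So we can find positive multiples $q_{k,1},\dots,q_{k,M_k}$ of $k$, for $k\ge1$, which are the sums of pairwise disjoint finite families of generators. Put
$$U_k(t)=u_{M_k}(\e^{iq_{k,1}t},\dots,\e^{iq_{k,M_k}t}),$$
and let $f$ be a $w^*$-cluster point of the products $U_1\cdots U_k$.

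Then $f\in L^\infty_F$ and $|f|\le|U_k|$ almost everywhere, for every $k$. Since the $q_{k,j}$ are positive, $\hat f(0)=\prod_ku_{M_k}(0)\ge1/2$. Now $U_k$ vanishes at all the multiples of $2\pi/k$. Hence $|f|\le1/4$ almost everywhere on the dense open set $\bigcup_k\{|U_k|<1/4\}$. Finitely many translates of this set always have a non-empty open intersection. So every convex combination of translates of $f$ is at distance at least $1/4$ from the constant $\hat f(0)$. By $(\ast)$, $f$ has no unique invariant mean.\qed

\end{document}
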